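\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tobs}{t_{\rm obs}}
\newcommand{\tc}{t_{\rm c}}
\newcommand{\tL}{t_\Lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{{\cal N}}

\begin{document}

\title{Coincidence and hierarchy in a finite landscape with arbitrary production rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the ratio of the time of observation to the time of vacuum domination in the causal patch measure. The bounds hold for any number of vacua, any production rates and any distribution of observation times. We give the effective size of the landscape an exact definition and find a necessary and sufficient condition for it to set the scale of the cosmological constant. When observers grow as a superlinear power of time, we obtain the limiting distribution of all three cosmological timescales. Finally, production rates with a power-law tail of index below $1/2$ remove the runaway to small negative vacuum energy.
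\end{abstract}
\maketitle

\paragraph{Introduction}

The observed vacuum energy raises two questions. It is tiny in Planck units, and the time $\tL=|\lambda|^{-1/2}$ that it defines is close to the time $\tobs$ at which we measure it:
\begin{equation}
\lambda\equiv\Lambda/3\approx 1.2\times10^{-122}~,\qquad \tau\equiv\tobs/\tL\sim1~.
\label{obs}
\end{equation}

Bousso, Freivogel, Leichenauer and Rosenhaus (BFLR)~\cite{BFLR1} addressed both with the causal patch measure~\cite{Bou06}, which counts the observations in the past of a single geodesic. They found
\begin{equation}
\log\tL\approx\log\tc\approx\log\tobs\approx\log\bar\N^{1/2}~,
\label{bflr}
\end{equation}
where $\tc$ is the timescale of curvature domination and $\bar\N$ is an effective number of vacua. This result and its extension in Ref.~\cite{BFLR2} leave several matters open:
\begin{itemize}
\item The coincidence is obtained only if the number of observers per unit mass grows faster than linearly with $\tobs$.
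\item The spectrum of $\Lambda$ is replaced by a continuum with a cutoff, although the vacua at the cutoff dominate the answer. Production rates are replaced by their average, although they can differ by many orders of magnitude~\cite{SV}.
\item The number $\bar\N$ omits strongly suppressed vacua, but no rule says which ones.
\item Equation~(\ref{bflr}) has only logarithmic accuracy.
\item If $\Lambda<0$ is allowed, curvature drives the prediction to the negative value closest to zero~\cite{BL,BFLR2}.
\end{itemize}
We address these points by keeping the sum over vacua discrete. The controlling quantity is then one that a continuum cannot see: the fraction $p$ of all observations that are made in the observer's own vacuum.

\paragraph{Results}

We take the vacuum energies to be independent, with the flat prior of Ref.~\cite{Wei87}. The symbols $\Pr$ and $\langle\cdot\rangle$ refer to a random observer. The first three results are for $\Lambda>0$; precise hypotheses are given in the derivation.

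The first result bounds the coincidence with no growth assumption. For any number of vacua, any production rates, any observation times, and any matter with pressure $0\le P\le\rho$,
\begin{equation}
\big\langle(1-p)\,\tau\big\rangle\le\frac23~,\qquad
\Big\langle p\,\log^+\frac1\tau\Big\rangle\le 11K~.
\label{R1}
\end{equation}
Here $\log^+=\max(\log,0)$, and $K$ bounds the factor by which vacuum energy reduces the comoving density of observers while $\tau\le1$. The constant $2/3$ is optimal, and neither $1-p$ nor $p$ can be omitted. For pressureless matter (dust) we also show that
\begin{equation}
\Pr\big(\tau\notin[1/x,x],\ \tL\le\tc,\ p\le\tfrac12\big)\le CK/x
\label{R1c}
\end{equation}
for $x\ge1$, with $C$ a numerical constant. Thus the coincidence can fail only in a universe with an era of curvature domination, or in a vacuum that holds the majority of all observers.

The second result is as general as Eq.~(\ref{R1}). Let $q$ be the probability of living in a given vacuum, computed before the vacuum energies are known. For $\N$ equivalent vacua, $q=1/\N$. We prove
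\begin{equation}
\Pr(\lambda\le xq,\ p\le\delta)\le x\delta~,\qquad
\Pr(\lambda p>xq)\le 2/\sqrt x~.
\label{R2}
\end{equation}
Hence, along any sequence of landscapes, the hierarchy $\lambda\sim q$ holds in probability \emph{if and only if} $p$ stays away from zero in probability. By Eq.~(\ref{R1}), the hierarchy then implies the coincidence, provided $p$ also stays away from one. Define $\log\bar\N=\langle\log1/q\rangle$, $\log n=\langle\log1/p\rangle$ and $S=\langle\log1/\lambda\rangle$. Then $\bar\N$ counts the vacua that compete for observers, $n$ counts those that share them in a given spectrum, and
\begin{equation}
S-1-\log S\ \le\ \log(\bar\N/n)\ \le\ S+2~.
\label{R2b}
\end{equation}

The third result replaces Eq.~(\ref{bflr}) by an exact limit law, Eq.~(\ref{R3}). It assumes the growth law $\tobs^{1+\epsilon}$ and the curvature prior of BFLR, and allows any production rates of which no single one dominates. Both $\tau$ and $\lambda/q$ are of order unity. The ratio $\tc/\tobs$ diverges, so the curvature coincidence cannot be sharpened in the same way.

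The fourth result allows both signs of $\Lambda$. Suppose the production rates have a power-law tail of index $\gamma$. For $\gamma>1/2$ the probability of $\Lambda>0$ tends to zero. For $\gamma<1/2$ the runaway to $\Lambda\to0^-$ is absent. Observers with $\tobs\le\tc$ then see the coincidence, and see $\Lambda>0$ with finite probability.

\paragraph{Relation to other work}

The closest work is Refs.~\cite{BFLR1,BFLR2}, whose physical setting we adopt. Related arguments for coincidence and hierarchy appear in Refs.~\cite{BHN,BH}, and other dimensions are treated in Ref.~\cite{Chung}. These analyses use a smooth prior. The preference for $\Lambda<0$ was studied in Refs.~\cite{Salem,BL,BFLR2}. The power-law prior on the number of $e$-folds is from Ref.~\cite{FKRS}, and BFLR already noted that it makes the peak in $\tc$ wide.

Uneven production rates were studied in specific landscapes in Refs.~\cite{SV,OS,BY}. Bousso and Yang~\cite{BY} measured the size of a landscape by the entropy of its production probabilities. Olum and Schwartz-Perlov~\cite{OS} proposed the entropy of the observer-weighted probabilities, whose mean is our $\log n$. Equation~(\ref{R2b}) shows that the observed vacuum energy measures a difference of two entropies.

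The probabilistic tools are standard. Integration by parts over the disorder comes from spin glass theory, and the exponential clocks used below are a familiar sampling device. The beta law for $p$, and the fractional power by which heavy-tailed weights bias a sample, are known from the random energy model and Poisson--Dirichlet theory~\cite{Derrida,Ruelle,PPY}. We derive the forms that we need.

\paragraph{Derivation}

Consider $\N$ vacua that contain observers, with $\lambda_1,\dots,\lambda_\N$ independent and uniform on $(0,1)$. We write $\E$ for the prior average. Vacuum $i$ is nucleated in the patch an expected number of times $r_i>0$. As in Ref.~\cite{BFLR1}, these rates do not depend on the precise vacuum energies. Each bubble is an open FRW universe with
\begin{equation}
\dot a^2=1+\frac{8\pi}{3}\rho_i(a)\,a^2+\lambda_i a^2~,\qquad a(0)=0~,
\label{fried}
\end{equation}
where $\rho_i(a)>0$ is any smooth density with $0\le P\le\rho$. At time $t$ the patch has comoving radius and volume
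\begin{equation}
\chi=\int_t^\infty\frac{dt'}{a(t')}~,\qquad V=4\pi\int_0^\chi\sinh^2\!x\,dx~.
\end{equation}

Let $h_i(t,\lambda)\,\mu_i(dt)$ be the number of observations per comoving volume in $dt$, with $\mu_i$ an arbitrary measure on $t\ge1$. We assume that $h_i>0$ is nonincreasing in $\lambda$, and that $h_i(t,t^{-2})\ge h_i(t,\lambda)/K$ for all $\lambda$. These are quantitative versions of the BFLR assumptions that vacuum energy does not help observers and has little effect before it dominates. Define
\begin{equation}
w_i=r_ih_iV~,\quad W_i(\lambda)=\int w_i\,\mu_i(dt)~,\quad Z=\sum_iW_i(\lambda_i)~,\quad p_i=\frac{W_i}{Z}~,\quad q_i=\E p_i~,
\end{equation}
and assume $0<W_i<\infty$. A random observer is obtained by drawing the spectrum and then choosing one observation. Symbols without an index refer to that observer's vacuum. Explicitly,
\begin{equation}
\langle F\rangle=\sum_i\E\int\mu_i(dt)\int_0^1d\lambda\;\frac{w_i(t,\lambda)\,F}{W_i(\lambda)+z_i}~,\qquad z_i=\sum_{j\ne i}W_j~.
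\label{avg}
\end{equation}
The rest of the landscape enters only through $z_i$, which is independent of $\lambda_i$.

\emph{Geometry.} Let $D=-\partial\log V/\partial\log\lambda$ at fixed $t$, and write $\tau=t/\tL$. We first show that
\begin{equation}
D\ge\max\Big(\frac{3\tau}{2},\frac25\Big)~,\qquad
\lambda V(t,\lambda)\le\frac{3e^3}{8}\,e^{9\tilde\lambda t^2}\,\tilde\lambda V(t,\tilde\lambda)\quad(\lambda<\tilde\lambda)~.
\label{geo}
\end{equation}
Put $H=\dot a/a$, $\Omega=\lambda/H^2$, $y=1/\dot a$ and $\sigma=\frac12(1+3P/\rho)(1-\Omega-y^2)$. The acceleration equation reads
\begin{equation}
\dot y=(\sigma-\Omega)/a~,\qquad d(1/H)/dt=1+\sigma-\Omega~.
\label{acc}
\end{equation}
Let $\Theta=\int_0^t\Omega\,dt$ and $I=\int_t^\infty\Omega\,dt/a$, and let a prime denote $\partial/\partial\log\tL$ at fixed $t$. Differentiating $t=\int_0^ada/(aH)$ gives $a'=-\dot a\Theta$. It follows that
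\begin{equation}
\chi'=I+\Theta/a~,\qquad y'=y\,[\Omega-(\sigma-\Omega)H\Theta]~.
\label{var}
\end{equation}
By Eq.~(\ref{acc}), $I=y+\int_t^\infty\sigma\,dt/a$. Also $I\le\int_0^\infty\lambda a\,(1+\lambda a^2)^{-3/2}da=1$. Hence $y\le I\le\min(1,\chi)$. The pressure condition places $\sigma$ between $\frac12(1-\Omega-y^2)$ and $2(1-\Omega)$, and at all later times $y$ is at most the present value of $I$. Therefore
\begin{equation}
\chi(1-I^2)\le3I\le2\chi+y~.
\label{I}
\end{equation}

Both $x^{-2}\sinh^2x$ and $e^{-2x}\sinh^2x$ increase, so $d\log V/d\chi\ge\max(2,3/\chi)$. Thus $2D\ge\max(2I,1-I^2)\ge4/5$. Next, Eq.~(\ref{acc}) gives $\Theta+1/H\ge t$, so that $\chi'\ge y+\Theta/a\ge t/a$. Since $H\ge1/\tL$, we have $a\chi\le\tL$, and so $2D\ge3\chi'/\chi\ge3\tau$. This proves the first part of Eq.~(\ref{geo}).

For the second part, let $\Phi(\chi)=\chi^3$ for $\chi\le3/2$ and $\Phi=\frac{27}8e^{2\chi-3}$ otherwise. Then $d\log\Phi/d\chi=\max(2,3/\chi)$, and $V/\Phi$ increases from $4\pi/3$ to $4\pi e^3/27$. Set $\hat\chi=\chi+y/2$. By Eq.~(\ref{I}), $y\le I\le\min(1,2\hat\chi/3)$.

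Equation~(\ref{acc}) gives $1/H\le3t$, so $\Omega\le9\tau^2$. As $\Omega$ increases with time, $H\Theta\le Ht\Omega\le3\tau^2$. Using $\sigma-\Omega\ge-1$ in Eq.~(\ref{var}),
\begin{equation}
\hat\chi'\le I+y\big(\tfrac32H\Theta+\tfrac12\Omega\big)\le(1+9\tau^2)\min(1,2\hat\chi/3)~.
\end{equation}
Hence $[\log\Phi(\hat\chi)]'\le2+18\tau^2$. So $\lambda\Phi(\hat\chi)$ exceeds its value at $\tilde\lambda$ by at most a factor $e^{9\tilde\lambda t^2}$. Finally, $y\le\min(1,\chi)$ and the concavity of $\log\Phi$ give $\Phi(\chi)\le\Phi(\hat\chi)\le\frac{27}8\Phi(\chi)$. The factors $e^3/9$ and $27/8$ combine to give Eq.~(\ref{geo}).

We need more detail for dust, where $8\pi\rho/3=\tc/a^3$ defines $\tc$. Put $c=\tL/\tc$. The mass in the patch is $M=3\tc V/8\pi\equiv\tL\,m(\tau,c)$. In units $\tL=1$, the variable $b=c^{1/3}a$ obeys $\dot b^2=c^{2/3}+1/b+b^2$, so it decreases to $\sinh^{2/3}(3\tau/2)$ as $c\to0$. Thus $m$ is positive and continuous down to $c=0$, and
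\begin{equation}
m(\tau,0)=\tfrac12\chi_0^3~,\qquad m\le C\chi_0^3\quad(c\le1)~,\qquad
\chi_0(\tau)=\int_\tau^\infty\frac{dx}{\sinh^{2/3}(3x/2)}\le Ce^{-\tau}~.
\label{dust1}
\end{equation}
Constants $C$ may change from line to line. For $c\ge1$, the bound $a\ge\sinh\tau$ gives $\chi\le\log\coth(\tau/2)$, and $b\ge\tau^{2/3}$ gives $\chi(0)\le\chi(1/c)+3$. Hence
\begin{equation}
m\le C\,c^{-1}\min(c,1/\tau)^2\,e^{-\tau}\qquad(c\ge1)~.
\label{dust2}
\end{equation}

\emph{Coincidence.} Fix $i$ and $z_i$ in Eq.~(\ref{avg}), and write $\omega=1/(W+z)$. The function $W$ is monotone, so it is differentiable almost everywhere. Since $h$ is nonincreasing, Fatou's lemma gives $-\lambda\,\partial_\lambda W\ge\int Dw\,d\mu$. With $p=W\omega$, this yields
\begin{equation}
\int_0^1d\lambda\,(1-p)\,\omega\int Dw\,d\mu\ \le\ -\int_0^1\lambda\,\partial_\lambda p\,d\lambda\ \le\ \int_0^1p\,d\lambda~.
\end{equation}
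Averaging over $z_i$ and summing over $i$, we find
\begin{equation}
\langle(1-p)D\rangle\le1~.
\label{sum}
\end{equation}
All reference to the production rates has disappeared. With $D\ge3\tau/2$, this is the first inequality in Eq.~(\ref{R1}).

For the second, fix $t$ as well and let $Q(\lambda)=\int_\lambda^1w(t,\tilde\lambda)\,d\tilde\lambda$. The bound $D\ge2/5$ gives $\lambda\,\partial_\lambda\omega\ge\frac25p\,\omega$. Exchanging the order of integration,
\begin{equation}
\int_0^1\frac{pQ}{\lambda}\,\omega\,d\lambda\le\frac52\int_0^1Q\,\partial_\lambda\omega\,d\lambda\le\frac52\int_0^1w\,\omega\,d\lambda~.
\end{equation}
Thus $\langle pQ/(\lambda w)\rangle\le5/2$. For $\tau<1$, keep only $\tilde\lambda\le t^{-2}$ in $Q$ and use Eq.~(\ref{geo}):
\begin{equation}
\frac{Q}{\lambda w}\ge\frac{8}{3e^3K}\int_{\tau^2}^1e^{-9x}\frac{dx}{x}\ge\frac{8}{3e^3K}\Big(2\log\frac1\tau-3\Big)~,
\end{equation}
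because $\int_0^1(1-e^{-9x})\,dx/x<3$. Therefore $\langle p\log^+(1/\tau)\rangle\le\frac32+\frac{15}{32}e^3K<11K$.

To prove Eq.~(\ref{R1c}), take $x\ge2$. Markov's inequality gives $\Pr(\tau>x,\ p\le\frac12)\le4/(3x)$. Now fix $i$, $t$ and $z_i$, and consider the event $\tau<1/x$, $c\le1$. It requires $t\le\tc$, and by Eq.~(\ref{dust1}) the integral of $M\,d\lambda$ over it is at most $C/(xt)$. Compare it with the interval $\frac12\le\tau\le1$. There $c\le2$, so the same integral is at least $1/(Ct)$. On that interval $\omega$ is larger, and $h$ is smaller by at most a factor $K$. The event therefore carries at most a fraction $CK/x$ of the weight, as required.

To see that $2/3$ is optimal, take two equivalent dust vacua with $h=1$ and a single observation time $T\to\infty$. Then $V\sim B(\lambda)e^{-3T\sqrt\lambda}$, locally uniformly, with $B$ continuous. In the variables $v=\sqrt{\lambda_1}$ and $\Delta=\tau_1-\tau_2$, Fatou's lemma gives
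\begin{equation}
\liminf\,\langle(1-p)\tau\rangle\ge2\int_0^14v^3dv\int_{-\infty}^\infty\frac{e^{3\Delta}\,d\Delta}{(1+e^{3\Delta})^2}=\frac23~.
\end{equation}
Here $\langle\tau\rangle\to\infty$, so the factor $1-p$ is needed. If instead $T$ is fixed and $\N\to\infty$, then $W\sim{\rm const}/\lambda$ at small $\lambda$. This has infinite mean, so $\tau\to0$ in probability by the law of large numbers. This is the degenerate direction found by BFLR, and it shows that the factor $p$ is needed.

\emph{Hierarchy.} The first probability in Eq.~(\ref{R2}) is $\sum_i\E[p_i;\ \lambda_i\le xq_i,\ p_i\le\delta]$. This is at most $\sum_i\delta xq_i=x\delta$.

For the second, give each vacuum a clock that rings at an exponentially distributed time $T_i$ of rate $W_i$. The first to ring is $i$ with probability $p_i$, so it selects the observer's vacuum. Let $T=\min T_i$ and $\Psi(s)=\Pr(T>s)$. Both $U_1=\Psi(T)$ and $U_2=1-e^{-ZT}$ are uniform on $(0,1)$. The $T_i$ remain independent after the prior average, and $W_i$ is nonincreasing. So for all $i$, $s$ and $\lambda$,
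\begin{equation}
q_i\ge\Pr(T_i\le s)\,\Psi(s)\ge\lambda\,\big(1-e^{-sW_i(\lambda)}\big)\,\Psi(s)~.
\end{equation}
Insert the selected vacuum, its value of $\lambda$, and $s=T$. By concavity $1-e^{-pZT}\ge pU_2$, so
\begin{equation}
\lambda p/q\le1/(U_1U_2)~.
\end{equation}
The right side exceeds $x$ only if $U_1$ or $U_2$ is below $x^{-1/2}$, which completes Eq.~(\ref{R2}). Averaging the logarithm gives the upper bound in Eq.~(\ref{R2b}).

For the lower bound, note that $S\le\sum_i\E\log(1/\lambda_i)$ is finite. Any probability density $\phi$ on $(0,1)$ satisfies $\langle q\,\phi(\lambda)/p\rangle=\sum_iq_i=1$. Jensen's inequality then gives $\langle\log\phi\rangle\le\log(\bar\N/n)$. The choice $\phi=\lambda^{1/S-1}/S$ completes the proof.

\emph{Exact distribution.} Now let every vacuum contain dust. Draw the values of $\log\tc$ independently, with prior probability $G(L)=\max(1,L)^{1-k}$ of exceeding $L$, where $k>1$. Let the number of observations per unit mass be $t^{1+\epsilon}\kappa(t/\tc,t/\tL)\,d\log t$ for $t\ge1$. Here $\epsilon>0$, and $\kappa$ is positive, bounded, continuous and nonincreasing in its second argument. A constant factor that depends on the vacuum can be absorbed in $r_i$. Define $\beta$ and the scales $x_i$ by
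\begin{equation}
\beta=\frac{2}{2+\epsilon}~,\qquad x_i\propto r_i^\beta~,\qquad\sum_iu(x_i)=1~,\qquad u(x)=x\,G\big(\tfrac12\log\tfrac1x\big)~.
\label{xi}
\end{equation}
Consider any sequence of landscapes with $\max_ir_i/\sum_jr_j\to0$. We claim that $\tau$, $v=\log\tc/\log\tL$ and $X=\lambda/x$ converge jointly in distribution to independent variables, with
\begin{equation}
\frac{d\Pr}{d\tau}=\psi_0(\tau)\propto\tau^\epsilon\kappa(0,\tau)\chi_0(\tau)^3~,\qquad
\frac{d\Pr}{dv}=\frac{k-1}{v^{k}}\quad(v>1)~,\qquad
X=\frac{\xi}{\Gamma(1-\beta)\,\zeta^\beta}~.
\label{R3}
\end{equation}
The variables $\xi$ and $\zeta$ are independent, with densities $e^{-\xi}$ and $\zeta^{-\beta}e^{-\zeta}/\Gamma(1-\beta)$. Moreover, $p$ converges to the beta distribution with parameters $(1-\beta,\beta)$.

First, $x_i\le1$ and $u(x)\ge x^{1/\beta}/C$ on $(0,1]$, so the condition on the rates forces $\max x_i\to0$. After a common rescaling, the weights are $W_i=X^{-1/\beta}Y$, where
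\begin{equation}
Y=\int_{1/\tL}^\infty\psi\,d\tau~,\qquad\psi\propto\tau^\epsilon\kappa(c\tau,\tau)\,m(\tau,c)~,
\end{equation}
and $\psi=\psi_0$ at $c=0$. By Eq.~(\ref{dust1}), $Y\to1$ as $c\to0$ and $\tL\to\infty$. Let $\eta=\frac12\min(\epsilon,1)$. Using $\min(c,1/\tau)^2\le c^{1-\eta}\tau^{-1-\eta}$ in Eq.~(\ref{dust2}), we also have $Y\le C\min(1,c^{-\eta})$.

Next, average over $\tc$ at fixed $L=\log\tL$, and let $L\to\infty$. The range $\log\tc>L+\sqrt L$ has prior probability asymptotic to $G(L)$, and $Y\to1$ there. For $\theta>0$, the remaining range contributes to $\E Y^\theta$ at most
\begin{equation}
C\,[G(L-\sqrt L)-G(L+\sqrt L)]+Ce^{-\eta\theta\sqrt L}=o(G(L))~.
\end{equation}
In particular $\E Y^\theta\le CG(L)$ for all $L\ge0$. For each $s>0$ it follows that
\begin{equation}
\frac{1-\E e^{-sW_i}}{u(x_i)}=\int_0^{1/x_i}dX\,\frac{\E\big(1-e^{-sX^{-1/\beta}Y}\big)}{G(L+\frac12\log X)}
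\ \longrightarrow\ \int_0^\infty dX\,\big(1-e^{-sX^{-1/\beta}}\big)=\Gamma(1-\beta)s^\beta
\end{equation}
as $x_i\to0$. To justify the limit, use $1-e^{-x}\le x^\theta$. With $\theta=\beta/2$ the integrand is dominated by $CX^{-1/2}$ for $X<1$. With $\theta=1$ it is dominated by $CX^{-1/\beta}(1+\log X)^{k-1}$ for $X>1$.

By Eq.~(\ref{xi}), $\E e^{-sz_i}\to\exp[-\Gamma(1-\beta)s^\beta]$, uniformly in $i$. Now write $1/Z=\int_0^\infty e^{-sZ}ds$ in Eq.~(\ref{avg}) and treat $s$ as an extra random variable. For $v>1$, the joint density of $(s,X,\tau,v)$ converges pointwise to
\begin{equation}
X^{-1/\beta}\exp\big[-sX^{-1/\beta}-\Gamma(1-\beta)s^\beta\big]\;\psi_0(\tau)\;(k-1)v^{-k}~.
\end{equation}
The substitution $\xi=\Gamma(1-\beta)s^\beta$, $\zeta=sX^{-1/\beta}$ turns this into the product in Eq.~(\ref{R3}). It has unit integral, so Scheff\'e's lemma gives convergence of the distributions.

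Finally, $sZ$ is a unit exponential variable independent of $p$, and $p\cdot sZ=sW$ converges to $\zeta$. Every limit of $p$ therefore has $j$th moment $\Gamma(1-\beta+j)/[\Gamma(1-\beta)\,j!]$. These moments identify the beta distribution, and Eq.~(\ref{R2}) then gives $\lambda\sim q$.

Equation~(\ref{xi}) is the missing rule for suppressed vacua: up to logarithms, each counts with the power $\beta$ of its production rate. For equal rates, $1/x\simeq\N(\frac12\log\N)^{1-k}$. Since $v>1$ and $\tL\to\infty$, the ratio $\tc/\tobs$ diverges in probability.

\emph{Both signs.} Let the $\lambda_i$ be uniform on $(-1,1)$. Each vacuum contains dust and has $A\kappa$ observers per unit mass, at a single time $\tobs$. Here $\kappa\in[0,1]$ is a fixed function of $(\tobs,\tc,\lambda)$ that is at least $1/K$ for $\tau\le1$. Draw $(\tobs,\tc,A)$ from any fixed distribution with $\tobs,\tc\ge1$, $A>0$ and $\E A<\infty$. Draw each rate with probability $x^{-\gamma}$ of exceeding $x\ge1$. All draws are independent, and $\N\to\infty$.

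For $\lambda<0$ the patch ends at the crunch. In units $\tL=1$, let $a_*$ be the maximal scale factor, $b=a/a_*$ and $\nu=1/(ca_*)$. Then $a_*^2=1+\nu$ and $\nu^2(1+\nu)=c^{-2}$. Equation~(\ref{fried}) gives $\dot b^2\ge1-b^2$, so the crunch occurs by $\tau=\pi$. The total conformal time is
\begin{equation}
\chi(0)=2\int_0^1\frac{db}{\sqrt{b^2(1-b^2)+\nu b(1-b^3)}}~.
\end{equation}
For $c\le1$ this is at most $C\nu^{-1/2}\le Cc^{1/3}$. For $c\ge1$ it equals $2\log c+O(1)$, because $1\le(1-b^3)/(1-b^2)\le\frac32$. Hence $m\le C(1+c)^3$, and $M$ is of order $\lambda^{-2}$ as $\lambda\to0^-$ at bounded $\tobs$ and $\tc$. The number of observers per bubble, $Y=A\kappa M$, therefore obeys
\begin{equation}
Y\le CA\lambda^{-2}\quad(\lambda<0)~,\qquad Y\le CA\lambda^{-1}\quad(\lambda>0)~.
\label{Y}
\end{equation}

Suppose $\gamma>1/2$, and choose $\frac12<\theta<\min(\gamma,1)$. The total weight $Z_+$ of vacua with $\lambda>0$ satisfies $\E Z_+^\theta\le C\N$ by subadditivity, so $Z_+/\N^2\to0$ in probability. A fixed fraction of the negative vacua have $\tobs$, $\tc$ and $1/A$ bounded. The smallest $|\lambda|$ among them is of order $1/\N$, and that vacuum has weight at least of order $\N^2$. Thus $\Pr(\Lambda>0)\to0$.

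Suppose instead $\gamma<1/2$. Then $\E Y^\gamma<\infty$ by Eq.~(\ref{Y}). Rescale the weights to $W=\N^{-1/\gamma}rY$ and integrate over $r$:
\begin{equation}
\N\,\E_r(1-e^{-sW})\uparrow\Gamma(1-\gamma)(sY)^\gamma~,\qquad
\N\,\E_r\,We^{-sW}\to\gamma\,\Gamma(1-\gamma)\,s^{\gamma-1}Y^\gamma~.
\end{equation}
Scheff\'e's lemma applies as before and gives the standard bias by $Y^\gamma$. At given $\tobs$ and $\tc$, the limiting distribution for either sign is proportional to $(\kappa m/\tau)^\gamma\,\tau\,d\tau$.

If $\tobs\le\tc$, then $c\le1/\tau$. So $m/\tau$ is at most $C\tau^{-4}$ for $\tau\le1$ and at most $Ce^{-3\tau}$ for $\tau\ge1$. It is at least $1/C$ for $\lambda>0$ and $\frac12\le\tau\le1$. Conditionally on any $\tobs\le\tc$, the limiting distribution therefore satisfies
\begin{equation}
\Pr(\Lambda>0)\ge1/C~,\qquad\Pr(\tau<\delta)\le C\delta^{\,2-4\gamma}~,\qquad\Pr(\tau>x)\le Ce^{-\gamma x}~,
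\label{R4}
\end{equation}
where $C$ depends only on $\gamma$ and $K$.

\emph{Scope.} All four results presuppose the causal patch measure, FRW bubbles, and independent vacuum energies. Equation~(\ref{R3}) imposes the growth law on each vacuum, whereas BFLR assumed it only on average. Equation~(\ref{R4}) does not explain why $\tobs\le\tc$, and in that regime the scale of $\tobs$ is an input. We have not determined $\gamma$ for the string landscape.

Equation~(\ref{R2b}) needs none of these additional hypotheses. If the value in Eq.~(\ref{obs}) is representative of observers with $\Lambda>0$, so that $S\approx281$, it gives
\begin{equation}
10^{119}\lesssim\bar\N/n\lesssim10^{123}~.
\end{equation}
The BFLR estimate of the size of the landscape corresponds to $n$ of order unity, where a few vacua contain almost all observers.

\end{document}
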